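\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{theoremint}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sH}{\mathscr H}\newcommand{\sM}{\mathscr M}
\newcommand{\Log}{\mathscr L\mathrm{og}}
\newcommand{\mfg}{\mathfrak g}\newcommand{\be}{\mathbf e}
\newcommand{\pol}{\mathrm{pol}}\newcommand{\Pol}{\mathrm{Pol}}
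\newcommand{\cyc}{\mathrm{cyc}}\newcommand{\an}{\mathrm{an}}
\newcommand{\tr}{\mathrm{tr}}\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Td}{\mathrm{Td}}\newcommand{\hK}{\widehat K}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\im}{im}\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Equivariant torsion and the polylogarithm]{Equivariant torsion of the Poincar\'e bundle and the polylogarithm at infinite and finite places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the whole polylogarithm of an abelian scheme, realised in analytic Deligne cohomology, is a Taylor expansion of the higher analytic torsion of the Poincar\'e bundle, taken equivariantly for the translations of the dual abelian scheme. We prove a corresponding formula, also in all degrees, at places of semi-abelian reduction and along the boundary of the base. The theorem of Kings and R\"ossler is the archimedean formula in degree $0$.
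\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

By Kronecker's limit formula, the logarithm of the absolute value of a Siegel unit is an analytic torsion. Kings and R\"ossler \cite{KR} extended this fact to an abelian scheme $\cA\to S$ of any relative dimension $g$. For the degree $0$ part of the motivic polylogarithm on $U:=\cA\setminus\cA[N]$ they proved
\begin{equation}\tag{$*$}\label{eqKR}
-2\cdot\cyc_\an(\pol^0)=([N]^*\mfg_{\cA^\vee}-N^{2g}\mfg_{\cA^\vee})|_U ,
\end{equation}
and they showed that $\cyc_\an$ is injective on classes of weight $0$ for the trace operator. Here $\mfg_{\cA^\vee}$ is the current of Maillot and R\"ossler \cite{MR}, which is up to sign a component of the Bismut--K\"ohler torsion form of the Poincar\'e bundle $\cP$. Kings and Scarponi \cite{KSc} simplified the proof, and Scarponi \cite{Sc} lifted \eqref{eqKR} to Deligne--Beilinson cohomology for proper $S$.

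These results concern the first of the classes
\[
\pol^n_\varphi\in H^{2g-1}_\sM(U,\Log^{(n)}(g))^{(0)},\qquad n\ge0,
\]
attached to a function $\varphi$ of degree zero on $\cA[N]$, and only its archimedean regulator. For $n>0$ the Hodge realisation was computed by Beilinson and Levin \cite{BeL} when $g=1$, and the topological realisation by Levin and Blotti\`ere \cite{Le,Bl} for all $g$. Analytic torsion plays no part in these descriptions. In this paper we extend \eqref{eqKR} to every $n$, and then to the finite places.

The new ingredient is the action of $\cA^\vee$ on itself by translation. A vector $y\in H^1(\cA_s(\C),\R)$ determines locally a flat section of $\cA^\vee$. Let $\mfg(y)$ be $(-1)^{g+1}$ times the $(g-1,g-1)$-component of Ma's equivariant torsion form of $\cP$ for the translation by $y$. Let $\mfg_\varphi(y)$ be the sum of its translates by $\cA[N]$, weighted by $\varphi$ as in \eqref{eqgphi}. A Taylor polynomial of degree $n$ of such a family is a form with values in $\Log^{(n)}$.

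\begin{theoremint}\label{thmA}
Let $S$ be smooth and quasi-projective over a subfield $k$ of $\C$. Then $\mfg_\varphi(y)$ is real analytic in $y$ near $0$, and its Taylor polynomial $\mfg^n_\varphi$ of degree $n$ satisfies
\[
-2\cdot\cyc_\an(\pol^n_\varphi)=\mfg^n_\varphi\qquad\text{for all }n\ge0
\]
modulo $\im\partial+\im\bar\partial$. The map $\cyc_\an$ is injective in weight $0$, and for $k=\C$ it induces an isomorphism
\[
H^{2g-1}_\sM(U,\Log^{(n)}(g))^{(0)}\otimes\R\cong H^{2g-1}_{D,\an}(U(\C),\Log^{(n)}(g))^{(0)}.
\]
\end{theoremint}

This follows from Theorem \ref{thmarch}, which gives a complete Deligne cocycle, compatible with the Hodge filtration of $\Log^{(n)}$. That theorem also covers semi-abelian schemes of constant toric rank and non-algebraic families of complex tori.

Now let $\cA$ degenerate, at a finite place of $k$ or at the boundary of a compactification of $S$. The regulator is then a boundary map $\cyc_X$ on a model $X$ of $\cA$. Following Gillet and Soul\'e \cite{GS}, we replace analytic torsion by a class $T_X$ made from the torsion in the cohomology of a model of $\cP$. We again take it equivariantly for translations. The series $\Pol_\varphi=\sum_n\pol^n_\varphi/n!$ is then a single equivariant $K_1$-class.

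\begin{theoremint}\label{thmB}
Let $\cA$ have semi-abelian reduction, of arbitrary toric rank, and let $\cA[N]$ be constant. On every equivariant model in the sense of Definition \ref{defmodel},
\[
\cyc_X(\Pol_\varphi)=(-1)^g\sum_{\sigma\in\cA[N]}\varphi(\sigma)\,\sigma_*T_X .
\]
\end{theoremint}

This is Theorem \ref{thmfin}. For $g=1$, boundaries of this kind were computed by Schappacher and Scholl \cite{SS}. For the Fourier transform on degenerations of toric rank one, see \cite{BFIM}.

For Theorem \ref{thmA} we first show that analytic Deligne cohomology agrees with Betti cohomology in weight $0$. A norm compatible class is therefore determined by its residue, whether or not it is known to be motivic. This makes available the direct argument that had to be avoided in \cite{KR}. We then split the Bismut superconnection into Koszul superconnections, so that the torsion becomes the Mellin transform of a theta series. Similar computations were made by K\"ohler \cite{Ko} for torus fibrations and, in topology, in \cite{BC,BCG}. Recovering higher degrees from twists of degree $0$ is the archimedean counterpart of the moment map of \cite{Ki15}. The case of $\Gm$ should be compared with the polylogarithms in the higher torsion of circle bundles \cite{BLo}. The proof of Theorem \ref{thmB} adapts the translation invariance used in \cite[Lemma 4.2.5]{KR}.

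Two things are not done here. We do not estimate the growth of $\mfg^n_\varphi$ at infinity, so we give no cocycle in Deligne--Beilinson cohomology. Nor do we evaluate $T_X$ in closed form, apart from one example.

\section{Notations}

We fix integers $N>1$ and $a>1$ with $a\equiv1\bmod N$, both invertible on the base. The superscript $(0)$ denotes the part of \emph{weight $0$}, that is, the elements killed by a power of $\tr_{[a]}-1$. We put $\be(x)=e^{2\pi ix}$ and $d^c=(\partial-\bar\partial)/4\pi i$.

A \emph{semi-torus} over a complex manifold $S$ is a quotient $\pi:G=E/\Lambda\to S$ of the following kind. The bundle $E$ is holomorphic of rank $g\ge1$, and $\Lambda$ is a local system of free abelian groups of rank $r$, made of holomorphic sections of $E$. In every fibre, $\sH:=\Lambda\otimes\R\to E$ is injective and $\sH_\C\to E$ is surjective. The fibres of $G$ are compact exactly when $r=2g$. A semi-abelian scheme of constant toric rank over a smooth complex variety is a semi-torus.

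We write $U=G\setminus G[N]$, and $t_x$ for the translation of $E$ by a flat section $x$ of $\sH$. The letter $\varphi$ denotes a locally constant real function on $G[N]$ of \emph{degree zero}, meaning that its sum over each fibre vanishes. In motivic statements it has rational values. We work with one complex embedding at a time, which suffices for identities in the groups used in \cite{KR}.

\section{Norm compatible classes in analytic Deligne cohomology}

\subsection{The logarithm sheaf and the trace operator}

Let $R_n=\Sym\sH/\Sym^{>n}\sH$. We define the local system $\Log^{(n)}$ on $G$ by saying that a form with values in it is an $R_n$-valued form $\alpha$ on $E$ with
\[
t_\lambda^*\alpha=e^{-\lambda}\alpha\qquad(\lambda\in\Lambda).
\]
The Hodge filtration of $\sH\otimes\cO_S$ has $F^1=0$, $F^0=\ker(\sH\otimes\cO_S\to E)$ and $F^{-1}=\sH\otimes\cO_S$. Choose a smooth $\C$-linear splitting $\rho:E\to\sH_\C$. At the point $z\in E$ we put
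\begin{equation}\label{eqF}
F^p\Log^{(n)}=e^{-\rho(z)}F^pR_n ,
\end{equation}
which does not depend on $\rho$.

In the algebraic case this is the usual logarithm sheaf. Indeed, for $n=1$ we have written down the Hodge realisation of the one-motive $[\Z\to G]$ given by the tautological section. Its $n$-th symmetric power is identified with $\Log^{(n)}$ by $(1+x)^n\mapsto e^x$.

Along a torsion section $\sigma$ there is a canonical flat section $1_\sigma$, with value $e^{-\ell}$ at a lift $\ell\in\Lambda\otimes\Q$ of $\sigma$. We identify $\varphi$ with $\sum\varphi(\sigma)1_\sigma$ and put $\delta_\varphi=\sum\varphi(\sigma)1_\sigma\delta_\sigma$.

For an integer $b\ge1$, let $b_\#$ be the automorphism of $R_n$ which is $b^k$ on $\Sym^k\sH$. Since $[b]^{-1}U\subset U$, we have the trace operator
\begin{equation}\label{eqtr}
\tr_{[b]}\alpha=\sum_{\lambda\in\Lambda/b\Lambda}e^{\lambda}\,t_\lambda^*[1/b]^*b_\#\alpha
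\end{equation}
on $\Log^{(n)}$-valued forms on $U$. It is real, commutes with $d$ and preserves \eqref{eqF}.

\subsection{Analytic Deligne cohomology with coefficients}

Let $F$ also denote the product filtration on forms with values in $\Log^{(n)}$, and let $Q^\bullet=(\Omega^\bullet_U\otimes\Log^{(n)})/F^g$. We trivialise $\R(g)$ by $(2\pi i)^g$ and put
\[
H^j_{D,\an}(U,\Log^{(n)}(g))=\mathbb H^{j-1}\big(U,\mathrm{Cone}(\Log^{(n)}\to Q^\bullet)\big).
\]
A class of degree $2g-1$ is represented by a pair $(\omega,\eta)$ of smooth forms. Here $\omega\in F^g$ is closed of degree $2g-1$, $\eta$ is real, and $d\eta=\re\omega$. The underlying Betti class is that of $\operatorname{Im}\omega/2\pi$.

The $(g-1,g-1)$-component of $\eta$ is well defined modulo $\im\partial+\im\bar\partial$, and the identity in Theorem \ref{thmA} refers to this component. For $n=0$ it determines the class \cite[\S2]{Bu}, and this is the inclusion used in \cite{KR}.

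The \emph{residue} of a class is the image of its Betti class in the exact sequence
\begin{equation}\label{eqgysin}
0\to H^{2g-1}(G,\Log^{(n)})\to H^{2g-1}(U,\Log^{(n)})\to H^0(G[N],R_n).
\end{equation}
If a closed form on $U$ extends to a current $\alpha$ with $d\alpha=\delta_\varphi$, its residue is $\varphi$. For $g=1$ and $n=0$, a unit $f$ has class $(df/f,\log|f|)$ and residue $\operatorname{div}f$, in agreement with \cite{KR}.

\subsection{Consequences of the weights on coherent cohomology}

\begin{lemma}\label{lemcoh}
Let $\mathcal E$ be a holomorphic vector bundle on $S$ and let $m\ge1-g$ be an integer. Then $a^m\tr_{[a]}-1$ is bijective on $H^*(U,\pi^*\mathcal E)$.
\end{lemma}

\begin{proof}
The operator comes from an endomorphism of the derived direct image on $S$. We may therefore suppose that $S$ is a small polydisc and that $\mathcal E=\cO_S$. The sequence of cohomology with supports in $G[N]$ is equivariant, so it is enough to treat $H^*_{G[N]}(G,\cO)$ and $H^*(G,\cO)$.

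The map $[a]$ fixes each $N$-torsion section, and is $z\mapsto az$ in linear coordinates centred there. The cohomology with supports in this section vanishes outside degree $g$. In degree $g$ it consists of the series $\sum_{\alpha_i\ge1}c_\alpha z^{-\alpha}$, with $c_\alpha\in\cO(S)$, which converge on $S\times(\C^*)^g$. Our operator multiplies $c_\alpha$ by $a^{m+|\alpha|}-1\ge1$. Division by these numbers preserves convergence, so the operator is bijective.

For $H^*(G,\cO)$, choose a direct summand $\Lambda'\subset\Lambda$ generated by a frame of $E$. The compact torus $C=(\Lambda'\otimes\R)/\Lambda'$ acts holomorphically on $G$. The Dolbeault complex is the direct sum of the $C$-invariant forms and the forms of mean zero, and the trace preserves both summands.

Let $\alpha$ have mean zero. On $E$ we have
\[
\tr_{[a]}^j\alpha=[a^{-j}]^*\sum_{\sigma\in G[a^j]}\sigma^*\alpha .
\]
The sum over $C[a^j]$ is a multiple of a Riemann sum for a smooth function of mean zero on $C$. Hence it is $O(a^{-jL})$ for every $L$ in the $C^\infty$ topology. The full sum consists of $a^{j(r-g)}$ translates of it by elements of the compact group $\sH/\Lambda$. So $\sum_j(a^m\tr_{[a]})^j$ converges, and our operator is invertible on this subcomplex.

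The covering $E/\Lambda'=S\times(\C^*)^g$ is Stein, so $H^q(G,\cO)=H^q(\Lambda/\Lambda',\cO(E/\Lambda'))$. Its $C$-invariant part is $H^q(\Lambda/\Lambda',\cO(S))$, which vanishes for $q>r-g$. On it $[a]^*$ acts by $a^q$, and therefore $\tr_{[a]}$ acts by $a^{r-q}$. As $m+r-q\ge1$, the lemma follows.
\end{proof}

\begin{proposition}\label{proprigid}
For all $j$ and $n$, the map
\[
H^j_{D,\an}(U,\Log^{(n)}(g))^{(0)}\to H^j(U,\Log^{(n)})^{(0)}
\]
is an isomorphism.
\end{proposition}

\begin{proof}
Put $\Theta=\tr_{[a]}-1$. The complex $Q^\bullet$ has a finite filtration, stable under the trace, whose graded pieces are shifts of
\[
\pi^*\Big(\Omega_S^{i}\otimes\textstyle\bigwedge^pE^\vee\otimes(\Sym^k\sH\otimes\cO_S)/F^{g-i-p}\Big).
\]
On this piece the trace is $a^{k-p}$ times the operator $\tr_{[a]}$ of Lemma \ref{lemcoh}. The piece vanishes if $k=0$ and $p=g$. In all other cases $k-p\ge1-g$. Thus $\Theta$ is bijective on $\mathbb H^*(U,Q^\bullet)$.

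On the Betti side,
\begin{equation}\label{eqweights}
\tr_{[b]}\ \text{ acts by }\ b^{\,r-q+k}\ \text{ on }\ R^q\pi_*\R\otimes\Sym^k\sH ,
\end{equation}
and $\tr_{[a]}$ acts by $a^k$ on $H^*(G[N],\Sym^k\sH)$. So a non-zero polynomial in $\Theta$ kills $H^*(U,\Log^{(n)})$. It also kills the image $I$ of this group in $\mathbb H^*(U,Q^\bullet)$. Since $\Theta$ is injective on $I$, it is bijective on $I$.

Let $\delta$ be the map from $\mathbb H^{j-1}(U,Q^\bullet)$ to Deligne cohomology. If $\Theta^l\delta c=0$, then $\Theta^lc\in I$, so $c\in I$ and $\delta c=0$. This proves injectivity. A Betti class killed by $\Theta^l$ maps to zero in $\mathbb H^j(U,Q^\bullet)$, so it has a lift $\xi$. Writing $\Theta^l\xi=\delta c$, we obtain the lift $\xi-\delta\Theta^{-l}c$ of weight $0$.
\end{proof}

We call a class in $H^{2g-1}_{D,\an}(U,\Log^{(n)}(g))$ \emph{norm compatible} if it has weight $0$ and is killed by $\tr_{[N]}$.

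\begin{corollary}\label{coruniq}
The residue of a norm compatible class is a function $\varphi$ of degree zero, and it determines the class. If $r=2g$, every class of weight $0$ is norm compatible.
\end{corollary}

\begin{proof}
By Proposition \ref{proprigid} we may work in \eqref{eqgysin}. On the last term $\tr_{[b]}$ acts by $[b]_*\otimes b_\#$. Weight $0$ therefore forces the residue to lie in $H^0(G[N],\R)$, and the condition on $\tr_{[N]}$ forces its degree to vanish. On the first term $\tr_{[N]}$ is bijective by \eqref{eqweights}. This gives uniqueness.

Let $r=2g$ and let $\xi$ have weight $0$. Its residue has degree zero, because its image in $H^{2g}(G_s,\R)$ vanishes for all $s$. So $\tr_{[N]}\xi$ has weight $0$ and no residue. By \eqref{eqweights}, $H^{2g-1}(G,\Log^{(n)})^{(0)}=0$.
\end{proof}

\subsection{Comparison with the realisations of the polylogarithm}\label{secreal}

Suppose that $G\to S$ is a semi-abelian scheme. By \cite{Sa}, the Hodge filtration on $R\Gamma(U,\Log^{(n)})$ comes from the logarithmic de Rham complex on a good compactification. Forgetting the weight filtration and restricting to $U$ gives a map from absolute Hodge cohomology to $H^*_{D,\an}(U,\Log^{(n)}(g))$. It commutes with traces and with the maps to Betti cohomology.

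We use the following known facts. The absolute Hodge polylogarithm attached to $\varphi$ has residue $\varphi$, and its direct image under $[b]$ is the polylogarithm attached to $[b]_*\varphi$. The same holds motivically \cite[\S5]{HK}. For an abelian scheme, the residue identifies the motivic classes of weight $0$ with the rational functions $\varphi$ of degree zero, and the motivic class $\pol^n_\varphi$ maps to the absolute Hodge one; see \cite{Ki99} and \cite[\S\S3.5--3.6]{KR}. We write $\cyc_\an$ for the resulting map to analytic Deligne cohomology.

In particular, the polylogarithm maps to a norm compatible class with residue $\varphi$.

\section{The polylogarithm and the equivariant analytic torsion of the Poincar\'e bundle}

We first define the torsion forms and state Theorem \ref{thmarch}. The proof is given in the second subsection.

\subsection{Equivariant torsion forms}

Let $G=\cA(\C)$ for an abelian scheme $\cA$. Choose a symmetric, rigidified, relatively ample line bundle on $\cA^\vee$, and let $\omega_0$ be the Chern form of its canonical metric. Give $\cP$ its canonical metric. We work locally on $S$, with flat coordinates $x\in\sH$ on $E$ and $w$ on $\cA^\vee$.

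The curvature of a symmetric line bundle with its canonical metric is multiplied by $m^2$ under $[m]^*$. As it is smooth and closed, it involves no differentials from $S$ and has constant coefficients in flat coordinates. The bundle $\cP$ is trivial on both axes, so its curvature is $2\pi i\langle dx\wedge dw\rangle$ for a pairing which is perfect on the lattices. This pairing identifies $\cA^\vee$ with $\widehat\Lambda:=\sH^\vee/\Lambda^\vee$.

Pull $\cP$ back to $E\times_S\cA^\vee$, and trivialise it by parallel transport along the rays of $E$. Its Chern connection becomes
\begin{equation}\label{eqconn}
d+2\pi i\langle x,dw\rangle .
\end{equation}
For $y\in\sH^\vee$, the translation $w\mapsto w+y$ is holomorphic and preserves $\omega_0$ and \eqref{eqconn}. So the compact group $\widehat\Lambda$ acts on the K\"ahler fibration $E\times_S\cA^\vee\to E$ and on the hermitian bundle $\cP$. The fibrewise cohomology vanishes over $E\setminus\Lambda$. There the equivariant torsion form of \cite{Ma} is
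\[
T_y=-\frac{\partial}{\partial s}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty u^s\,\Phi\Str\big[y^*\mathsf N_u\exp(-B_u^2)\big]\frac{du}u ,
\]
defined by meromorphic continuation. Here $B_u$ is the Bismut superconnection, $\mathsf N_u$ is the number operator, and $\Phi$ multiplies forms of degree $2p$ by $(2\pi i)^{-p}$. We put
\[
\mfg(y)=(-1)^{g+1}T_y^{(g-1,g-1)} .
\]
The form $T_0$ is that of \cite{BK}, and $\mfg(0)$ represents $\mfg_{\cA^\vee}$ outside the zero section by \cite{MR}.

Given a hermitian metric on $E$, consider the bundle $\bigwedge^\bullet E$ on the total space of $E$. It has a Chern connection $\nabla$, a degree operator $\mathsf N$ and the Koszul differential $v=z\wedge$. Put $A_u=\nabla+\sqrt u(v+v^*)$ and
\[
\nu_u=(-1)^g\big(\Phi\Str e^{-A_u^2}\big)^{(g,g)},\qquad
\psi_u=(-1)^g\big(\Phi\Str\mathsf Ne^{-A_u^2}\big)^{(g-1,g-1)} .
\]
These forms are real, and they are the pull-backs of $\nu_1$ and $\psi_1$ under $z\mapsto\sqrt u\,z$. The form $\nu_1$ has integral $1$ over each fibre. See \cite[I, \S1]{BGS88} and \cite[\S3]{BGS90}.

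\begin{proposition}\label{propsplit}
For the metric on $E$ induced by $\omega_0$, we have
\begin{equation}\label{eqg}
\mfg(y)=\frac{\partial}{\partial s}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty u^s\sum_{\lambda\in\Lambda}\be(\langle\lambda,y\rangle)\,t_\lambda^*\psi_u\,\frac{du}u .
\end{equation}
\end{proposition}

\begin{proof}
The horizontal distribution of $\omega_0$ is $dw=0$. It is integrable and $\omega_0$ vanishes on it. Hence $\mathsf N_u$ is the degree operator, and $B_u$ is the sum of the covariant derivative along horizontal lifts and the vertical operator $\sqrt u(\bar\partial+\bar\partial^*)$.

Consider the map $x\mapsto2\pi i\langle x,dw\rangle^{0,1}$ from $E$ to the invariant vertical $(0,1)$-forms. Up to a constant, it is the inverse of the differential of the polarisation $\cA^\vee\to\cA$, followed by contraction with $\omega_0$. The first of these maps is a holomorphic isomorphism and the second is parallel. Transporting the metric to $E$, we therefore identify the vertical $(0,\bullet)$-forms and their connection with $(\bigwedge^\bullet E,\nabla)$.

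Now expand sections in the characters $\be(\langle\lambda,w\rangle)$, $\lambda\in\Lambda$. By \eqref{eqconn} they are parallel in horizontal directions, and on the summand of index $\lambda$ the vertical $\bar\partial$ is $(z+\lambda)\wedge$. So $B_u$ is the orthogonal sum of the $t_\lambda^*A_u$. On that summand $y^*$ acts by $\be(\langle\lambda,y\rangle)$.
\end{proof}

For an arbitrary semi-torus and an arbitrary metric on $E$, we take \eqref{eqg} as the definition of $\mfg(y)$. The continuation in $s$ is justified in the proof of Lemma \ref{lemtheta}. This is again an equivariant torsion form, namely that of the elliptic complex $C^\infty(\widehat\Lambda)\otimes\bigwedge^\bullet E$ whose differential is $(z+\lambda)\wedge$ on the character $\lambda$. For $G=\Gm$ it is the twisted de Rham complex of a circle.

With $\tilde\sigma\in N^{-1}\Lambda$ a lift of $\sigma$, put
\begin{equation}\label{eqgphi}
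\mfg_\varphi(y)=\sum_{\sigma\in G[N]}\varphi(\sigma)\,\be(-\langle\tilde\sigma,y\rangle)\,t_{-\tilde\sigma}^*\,\mfg(y).
\end{equation}
This does not depend on the lifts, and $t_\lambda^*$ multiplies it by $\be(-\langle\lambda,y\rangle)$. We identify $x\in\sH$ with the linear function $y\mapsto2\pi i\langle x,y\rangle$. A Taylor polynomial of degree $n$ of \eqref{eqgphi} at $y=0$ is then a $\Log^{(n)}$-valued form, defined on all of $U$.

\begin{theorem}\label{thmarch}
Let $G\to S$ be a semi-torus with a hermitian metric on $E$, and let $n\ge0$.
\begin{itemize}
\item[\rm(a)] The form $\mfg_\varphi(y)$ is real analytic in $y$ near $0$. Its Taylor polynomial $\mfg^n_\varphi$ is real and locally integrable on $G$, and $dd^c\mfg^n_\varphi+\delta_\varphi=0$.
\item[\rm(b)] There is a unique norm compatible class $\pol^n_{\an,\varphi}$ with residue $\varphi$. The class $-2\,\pol^n_{\an,\varphi}$ is represented by
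\[
\big(2\partial\mfg^n_\varphi+d\beta,\ \mfg^n_\varphi+\re\beta\big),
\]
where $\beta$ is given by \eqref{eqbeta} and has only components of type $(p,q)$ with $p\ge g$.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thmarch}}

\subsubsection{A transgression with two parameters}

Conjugation by $u^{-\mathsf N/2}$ turns $A_u$ into $\nabla+v+uv^*$ and does not change $\nu_u$ or $\psi_u$. To reach the Hodge filtration we add a further contraction, as in the infinitesimal torsion of Bismut and Goette \cite{BG}. Let $\iota_\rho$ be the contraction with $\rho\in E^\vee\otimes\sH_\C$, acting on $\bigwedge^\bullet E\otimes R_n$. On $E\times(0,\infty)\times[0,1]$, with coordinates $(z,u,\tau)$, put
\[
\widetilde A=\widetilde\nabla+v+uv^*+\tau\iota_\rho ,\qquad
\Xi=(-1)^g\big(\Phi\Str e^{-\widetilde A^2}\big)^{[2g]} .
\]
Here $\widetilde\nabla$ is the pull-back of $\nabla$, tensored with the flat connection of $R_n$. The supertrace is taken over $R_n$, and $[2g]$ denotes the total degree. So $\Xi$ is a closed form with values in $R_n\otimes\C$.

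We call a family of forms on $E$ \emph{Gaussian} if its coefficients in local frames are $e^{-u|z|^2}$ times polynomials in $u,\tau,z,\bar z$ with smooth coefficients on $S$.

\begin{lemma}\label{lemXi}
\begin{itemize}
\item[\rm(i)] The forms $\nu_u$, $\psi_u$ and the components of $\Xi$ are Gaussian.
\item[\rm(ii)] Every term of $\Xi$ contains at least $g$ holomorphic differentials. The restriction of $\Xi$ to $\tau=1$ lies in $F^g$ for the filtration \eqref{eqF}, where $du$ is given filtration degree $0$.
\item[\rm(iii)] The restriction of $\Xi$ to $\tau=0$ is $\nu_u-\frac1{2\pi i}\frac{du}u\wedge\partial\psi_u$. In particular, $dd^c\psi_u=-u\,\partial_u\nu_u$.
\item[\rm(iv)] The form $[1/b]^*b_\#\Xi$ is the pull-back of $\Xi$ under $u\mapsto u/b^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Contractions anticommute, so
\[
\widetilde A^2=u|z|^2+\tau\rho(z)+\nabla^2+[\nabla,v]+[\widetilde\nabla,uv^*+\tau\iota_\rho].
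\]
The first two terms are central, and all terms but the first lie in a nilpotent ideal. This proves (i).

The term $\nabla^2$ has type $(1,1)$ and preserves the degree in $\bigwedge^\bullet E$. The term $[\nabla,v]$ has type $(1,0)$ and raises this degree by one. The last term is a $1$-form and lowers it by one. Hence a monomial contributing to $\Xi$ with $j$ factors $\nabla^2$ has $g-j$ factors of each of the other two kinds. This gives $g$ holomorphic differentials. Since $\sH\otimes\cO_S\to E$ is holomorphic, $\bar\partial\rho$ has values in $F^0$. So the last term lies in $F^0$ for the product filtration on $R_n$-valued forms. At $\tau=1$ the central terms supply the factor $e^{-\rho(z)}$. This proves (ii).

At $\tau=0$, put $A=\nabla+v+uv^*$. Then $\widetilde A^2=A^2+du\,v^*$, so the coefficient of $du$ in the supertrace is $-\Str[v^*e^{-A^2}]$. The operator $A'=\nabla^{1,0}+uv^*$ commutes with $A^2$, and $[A',\mathsf N]=uv^*$. Hence $\partial\Str[\mathsf Ne^{-A^2}]=u\Str[v^*e^{-A^2}]$. This is the first assertion of (iii), and the second expresses $d\Xi=0$.

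Finally, $[1/b]^*b_\#$ turns $\widetilde A$ into $\widetilde\nabla+v/b+uv^*/b+b\tau\iota_\rho$. Conjugation by $b^{\mathsf N}$ gives $\widetilde\nabla+v+ub^{-2}v^*+\tau\iota_\rho$, which proves (iv).
\end{proof}

\subsubsection{Theta series}

For a Gaussian family $\alpha$ put
\[
\theta_\varphi(\alpha,y)=\sum_{\ell\in N^{-1}\Lambda}\varphi(\ell)\be(-\langle\ell,y\rangle)\,t_{-\ell}^*\alpha ,\qquad
\theta^n_\varphi(\alpha)=\sum_{\ell\in N^{-1}\Lambda}\varphi(\ell)e^{-\ell}\,t_{-\ell}^*\alpha .
\]
The first series is entire in $y\in\sH^\vee_\C$, and the second is its Taylor polynomial. We extend $\theta^n_\varphi$ linearly to $R_n$-valued forms. It commutes with $\partial$ and $\bar\partial$. It preserves \eqref{eqF}, because $\rho(\ell)-\ell\in F^0$. The substitution $\ell'=b\ell-\lambda$ in \eqref{eqtr} gives
\begin{equation}\label{eqtrtheta}
\tr_{[b]}\theta^n_\varphi(\alpha)=\theta^n_{[b]_*\varphi}([1/b]^*b_\#\alpha).
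\end{equation}

\begin{lemma}\label{lemtheta}
Locally on $S$ there is a complex ball around $y=0$ on which $\theta_\varphi(\alpha,y)$ is $O(e^{-c/u})$ on $E$ as $u\to0$, and $O(e^{-cu})$ on $E\setminus N^{-1}\Lambda$ as $u\to\infty$. These bounds hold with all derivatives on each compact set, for some $c>0$. They also hold for $\theta^n_\varphi(\alpha)$.
\end{lemma}

\begin{proof}
The bound for $u\to\infty$ is immediate. For $u\to0$, put $\widehat\varphi(\mu)=\sum_\sigma\varphi(\sigma)\be(\langle\tilde\sigma,\mu\rangle)$. Poisson summation gives
\[
\theta_\varphi(\alpha,y)=\sum_{\mu\in\Lambda^\vee}\widehat\varphi(\mu)\int_{\sH}\be(\langle x,\mu+y\rangle)\,t_x^*\alpha\;dx ,
\]
where $\Lambda$ has covolume $1$. The coefficients of $t_x^*\alpha$ are $e^{-u|z+x|^2}$ times polynomials. Write $z=z'+z''$, with $z'\in\sH$ and $z''$ orthogonal to $\sH$ for the real scalar product. With $\xi=\mu+y$, the integral is $u^{-r/2}$ times a polynomial in $u^{\pm1},\tau,\xi,z,\bar z$ times
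\[
\exp\big(-\pi^2q(\xi)/u-2\pi i\langle z',\xi\rangle-u|z''|^2\big),
\]
where $q$ is the dual quadratic form. For small complex $y$ we have $\re q(\mu+y)\ge q(\mu)/2$ for all $\mu\ne0$. The term $\mu=0$ is absent, since $\varphi$ has degree zero. This proves the bound, and Cauchy's formula transfers it to $\theta^n_\varphi$.

The same computation applies to the sum in \eqref{eqg} for real $y$. The terms with $\xi\ne0$ are exponentially small, and a term with $\xi=0$ has an asymptotic expansion in powers of $\sqrt u$. This gives the continuation used there.
\end{proof}

\subsubsection{Proof of (a)}

Insert \eqref{eqg} in \eqref{eqgphi}. The sum under the integral becomes $\theta_\varphi(\psi_u,y)$. By Lemma \ref{lemtheta}, no regularisation is needed for small $y$. Thus
\[
\mfg_\varphi(y)=\int_0^\infty\theta_\varphi(\psi_u,y)\frac{du}u ,\qquad
\mfg^n_\varphi=\int_0^\infty\theta^n_\varphi(\psi_u)\frac{du}u .
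\]
The first integral is holomorphic in $y$ near $0$, and the second is real.

The form $\psi_1$ has degree $2g-2$, so the local $L^1$-norm of $\psi_u$ is $O(u^{g-1}u^{-g})$ as $u\to\infty$. Hence the second integral converges in $L^1_{\rm loc}(G)$. By Lemma \ref{lemXi}\,(iii), we have as currents
\[
dd^c\mfg^n_\varphi=\lim_{u\to0}\theta^n_\varphi(\nu_u)-\lim_{u\to\infty}\theta^n_\varphi(\nu_u).
\]
The first limit vanishes by Lemma \ref{lemtheta}. The second is $\delta_\varphi$, because $\nu_u$ tends to the current of integration on the zero section of $E$.

\subsubsection{Proof of (b)}

Write
\[
-4\pi i\,\theta^n_\varphi(\Xi)=\Omega_0+du\wedge\Omega_1+d\tau\wedge\Omega_2+du\wedge d\tau\wedge\Omega_3 ,
\]
where the $\Omega_j$ are forms on $U$ depending on $(u,\tau)$. By Lemma \ref{lemtheta} we may put
\begin{equation}\label{eqbeta}
\omega(\tau)=\int_0^\infty\Omega_1\,du ,\qquad \beta=\int_0^1\!\!\int_0^\infty\Omega_3\,du\,d\tau .
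\end{equation}
As $\Xi$ is closed, $\partial_\tau\Omega_1=\partial_u\Omega_2+d\Omega_3$. The form $\Omega_2$ tends to zero at both ends of $(0,\infty)$, so $\omega(1)=\omega(0)+d\beta$.

By Lemma \ref{lemXi}\,(iii), $\omega(0)=2\partial\mfg^n_\varphi$, which is closed on $U$ by (a). By Lemma \ref{lemXi}\,(ii), $\omega(1)$ lies in $F^g$ and $\beta$ has the stated types. So $(\omega(1),\mfg^n_\varphi+\re\beta)$ is a Deligne cocycle. Its Betti class is that of $2d^c\mfg^n_\varphi$, whose residue is $-2\varphi$ by (a).

By \eqref{eqtrtheta} and Lemma \ref{lemXi}\,(iv), the operator $\tr_{[b]}$ replaces $\varphi$ by $[b]_*\varphi$ and rescales $u$. The rescaling does not affect the integrals. Since $[a]_*\varphi=\varphi$ and $[N]_*\varphi=0$, the cocycle is norm compatible. Uniqueness is Corollary \ref{coruniq}. \qed

\subsubsection{Proof of Theorem \ref{thmA}}

By \S\ref{secreal} and uniqueness, $\cyc_\an(\pol^n_\varphi)=\pol^n_{\an,\varphi}$. The form $\re\beta$ has no component of type $(g-1,g-1)$, which gives the formula.

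The motivic classes of weight $0$ correspond to the rational functions $\varphi$ on $\cA[N]$. By Corollary \ref{coruniq} and Theorem \ref{thmarch}\,(b), the analytic classes of weight $0$ correspond to the real functions $\varphi$ on $\cA[N](\C)$. This gives the remaining assertions. \qed

\medskip
To recover \eqref{eqKR}, take $n=0$ and $\varphi=1_{\cA[N]}-N^{2g}1_{\{0\}}$, and use the relation $\sum_\sigma\sigma^*\mfg_{\cA^\vee}=[N]^*\mfg_{\cA^\vee}$ of \cite[\S4.2.3]{KR}.

\section{The polylogarithm and the non-archimedean torsion of the Poincar\'e bundle}

In this section $S$ is connected, smooth and quasi-projective over an arbitrary field $k$, and $\Gamma:=\cA[N]$ is constant. Let $\overline S$ be an integral, separated, excellent scheme of finite dimension, which contains $S$ as the complement of an effective Cartier divisor. The main examples are compactifications of $S$, and models of $S$ over a discrete valuation ring of $k$. The \emph{boundary} of an $\overline S$-scheme is its part over $\overline S\setminus S$. We suppose that $\cA^\vee$ extends to a semi-abelian scheme $\cJ\to\overline S$.

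\subsection{Models and their torsion}

\begin{definition}\label{defmodel}
An \emph{equivariant model} consists of the following data.
\begin{itemize}
\item[(a)] A morphism $p:Z\to X$ of normal, integral, proper $\overline S$-schemes extending the projection $\cA\times_S\cA^\vee\to\cA$. We require that the translations by $\Gamma$ extend to $X$ and $Z$, that the action of $\cA^\vee$ extends to an action of $\cJ$ on $Z$, and that $\cP$ extends to a line bundle on $X\times_{\overline S}\cJ$.
\item[(b)] A line bundle $\cP_Z$ on $Z$ extending $\cP$.
\item[(c)] A positive multiple $M$ of $N$ and an effective Cartier divisor $D$ on $Z$, supported on the boundary, such that the action of $\Gamma$ on $\cP^M=([M]\times1)^*\cP$ extends to $\cP_Z^M(D)$.
\end{itemize}
\end{definition}

Models of line bundles are the non-archimedean analogues of metrics, and $\cP_Z(D/M)$ plays the role of the canonical metric.

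We shall use an extension principle. Let $Y$ be a normal integral scheme of finite type over $\overline S$ which dominates $\overline S$. Since $\cJ$ is smooth with connected fibres, every boundary divisor of $\cJ^m\times_{\overline S}Y$ comes from $Y$. So an isomorphism between reflexive sheaves of rank one on this scheme, given over $S$, extends as soon as it extends along the unit section in codimension one.

Normalise the extension of $\cP$ to $X\times_{\overline S}\cJ$ so that it is rigidified along the unit section. By the principle, the partial group law of $\cP$ extends. The associated $\Gm$-torsor is thus a group scheme
\[
0\to\Gm\to\cG\to\cJ_X\to0
\]
over $X$. For the same reason $\cG$ acts on $\cP_Z$, covering the action of $\cJ$ on $Z$. Let $\cG'$ be the push-out of $\cG$ by the $N$-th power map of $\Gm$. Over $\cA$ we have $\cG'=[N]^*\cG$, so $\Gamma$ acts on it, and by the principle this action extends over $X$.

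\begin{lemma}
An equivariant model exists if $\cA$ has a regular projective model $X_0$ over $\overline S$ and $\cA^\vee$ has a $\cJ$-equivariant projective model $Y_0$.
\end{lemma}

\begin{proof}
Let $X$ be the normalised closure of $\cA$ in $\prod_\Gamma X_0$, embedded by $x\mapsto(x+\sigma)_\sigma$. The bundle $\cP$ extends to the regular scheme $X_0\times\cJ$, hence to $X\times\cJ$. Let $Z_0$ be the normalised closure of $\cA\times_S\cA^\vee$ in $X\times Y_0$, and let $\mathcal F$ be a reflexive extension of $\cP$ to $Z_0$. By the principle, $\cG$ acts on $\mathcal F$, so $\cJ$ acts on $\mathbb P(\mathcal F)$.

Let $Z$ be the normalised closure of $\cA\times_S\cA^\vee$ in $\prod_\Gamma\mathbb P(\mathcal F)$, embedded as before, and let $\cP_Z$ be the pull-back of $\cO(1)$ from the factor $\sigma=0$. Define $D$ by $\bigotimes_\sigma\sigma^*\cP_Z^N=\cP_Z^M(D)$, with $M=N|\Gamma|$. Adding a large multiple of the boundary divisor of $\overline S$ makes $D$ effective.
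\end{proof}

The hypotheses hold for an abelian variety over a complete discretely valued field, after a finite extension \cite{Ku}. They also hold for the universal family over suitable toroidal compactifications of Siegel moduli schemes \cite[VI.1]{FC}.

For an $X$-scheme $Y$ of finite type on which $\cJ_X$ acts, put
\[
\hK'_i(Y)=\pi_i\operatorname*{holim}_m K'(\cG^m\times_XY)_\Q ,
\]
the limit being taken over the face maps of the bar construction. Define $\hK_i(Y)$ in the same way from the $K$-theory of perfect complexes. Localisation sequences, proper direct images and the module structure of $\hK'$ over $\hK$ are obtained term by term. A $\cG$-equivariant coherent sheaf has a class in $\hK'_0$.

An element $x\in\hK_0(Z)$ of rank zero is nilpotent on every term. The homotopy limit is therefore $x$-complete, and rational power series can be evaluated at $x$. In particular, elements of non-zero rank are invertible, and an element of rank one has a unique $M$-th root of rank one. Let $\kappa=[\cO(D)]^{1/M}$.

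Let $\epsilon$ be the zero section of $\cA$ and $E$ its Lie algebra. Over $\cA$ we have
\begin{equation}\label{eqmukai}
Rp_*\cP\cong\epsilon_*(\det E)[-g],
\end{equation}
see \cite[\S2]{DM}. So the sheaves $R^ip_*\cP_Z$ are supported on $X\setminus U$.

\begin{definition}
The \emph{equivariant torsion} of the model is
\[
T_X=\sum_i(-1)^i[R^ip_*\cP_Z]+p_*\Big(\frac{[\cP_Z(D)|_D]}{1+\kappa+\dots+\kappa^{M-1}}\Big)\ \in\ \hK'_0(X\setminus U).
\]
\end{definition}

The second term is the anomaly for the change of metric from $\cP_Z$ to $\cP_Z(D/M)$; compare \cite{GS}. The group $\Gamma$ acts on $\hK'_0(X\setminus U)$ by Lemma \ref{lemaction} below.

We now define the regulator. As in \cite[\S4]{HK}, the motivic $\Log^{(1)}$ is the complex $[\Q\to\cA_\Q]$ over $\cA$, in degrees $0$ and $1$, given by the tautological section, and $\Log^{(n)}=\Sym^n\Log^{(1)}$. This one-motive is Cartier dual to $\cG_\cA$. The Poincar\'e biextension \cite[10.2]{De} is therefore a morphism
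\[
\Log^{(1)}\otimes\cG_\Q\to(\Gm)_\Q=\Q(1)[1].
\]
Let $B\cG$ be the simplicial scheme $\cG^\bullet$. Summation maps its motive to $\cG_\Q[1]$, so we obtain $\Log^{(1)}\otimes M(B\cG)\to\Q(1)[2]$. Taking $n$-fold products gives maps
\[
\gamma_n:H^j_\sM(U,\Log^{(n)}(g))\to H^{j+2n}_\sM(B\cG_U,g+n),
\]
compatible with residues along $\cA[N]$. In the Betti realisation, this construction is the identification of $\Log^{(n)}$ with the fibrewise cohomology $H^{2n}(B\cG)(n)=\Sym^nH^1(\cG)(n)$.

Let $\chi$ be the projection $\epsilon^*\cG=\Gm\times\cA^\vee\to\Gm$. We fix the sign of the pairing so that the canonical section of $\epsilon^*\Log^{(1)}$ maps to $c_1(\chi)$. Put
\[
\Pol_\varphi=\sum_{n\ge0}\frac1{n!}\gamma_n(\pol^n_\varphi)\in\prod_jH^{2j-1}_\sM(B\cG_U,j).
\]
On regular schemes, the Chern character identifies rational $K$-theory with motivic cohomology at the level of spectra \cite[\S14]{CD}. It therefore identifies this product with $\hK'_1(U)$. With $\partial:\hK'_1(U)\to\hK'_0(X\setminus U)$ the boundary map, we put
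\[
\cyc_X(\xi)=\partial\,\ch^{-1}\big(\Td(E^\vee)^{-1}\xi\big).
\]

\begin{theorem}\label{thmfin}
For every equivariant model and every rational $\varphi$ of degree zero,
\[
\cyc_X(\Pol_\varphi)=(-1)^g\sum_{\sigma\in\Gamma}\varphi(\sigma)\,\sigma_*T_X\qquad\text{in }\hK'_0(X\setminus U).
\]
\end{theorem}

If $X$ and $\overline S$ are regular, the Todd class of the virtual cotangent bundle of $X/\overline S$ extends $\Td(E^\vee)$. Multiply it by the Chern character with supports of the right-hand side. By the theorem, the component of codimension $g+n$ of this product is the boundary of $\gamma_n(\pol^n_\varphi)/n!$ in motivic cohomology.

\begin{remark}
Here is the simplest case. Let $\cA$ be a Tate curve whose regular model $X$ has $m$ components, with $N\mid m$. We compute the multiplicity of $T_X$ along the $j$-th component, where $0<j<m$, and put $x=j/m$. Over its generic point take for $Z$ the $m$-gon, with components $C_i$ suitably numbered, and take $D/M=\sum_i\{ix\}C_i$. Choose $\cP_Z$ so that $\cP_Z(D/M)$ is N\'eron's extension, which has degree zero on each $C_i$. The non-zero degrees of $\cP_Z$ on the $C_i$ are alternately $1$ and $-1$, so $\cP_Z$ has no cohomology. By Riemann--Roch the multiplicity is $-\frac12(D/M)^2=\frac m2x(1-x)$. Up to an additive constant, this is the Bernoulli polynomial $-\frac m2B_2(x)$ familiar from the valuations of Siegel units.
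\end{remark}

\subsection{Proof of Theorem \ref{thmfin}}

\subsubsection{Invariance under torsion translations}

\begin{lemma}\label{lemaction}
\begin{itemize}
\item[\rm(a)] Pull-back along $\cG\to\cG'$ identifies $\hK'_*(Y)$ with the group defined in the same way from $\cG'$. Hence $\Gamma$ acts on $\hK'_*$ of $Z$ and of the $\Gamma$-stable subschemes of $X$, compatibly with $p_*$ and with localisation.
\item[\rm(b)] The action on $\hK'_*(\cA)$ is trivial.
\item[\rm(c)] The image of $T_X$ in $\hK'_0(X)$ is $\Gamma$-invariant.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $L$ be a line bundle on a noetherian scheme $W$ of finite dimension. The $N$-th power map $L\to L^N$ of total spaces is finite and flat, and pull-back along it is an isomorphism on $K'$ by homotopy invariance. On the zero sections it induces multiplication by $1+[L^{-1}]+\dots+[L^{1-N}]$, which is invertible on $K'_*(W)_\Q$. By localisation, it induces a rational isomorphism on the complements of the zero sections. Applying this $m$ times proves (a) for the $m$-th term of the bar construction, and hence for the limit. The compatibilities follow from flat base change.

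(b) By \cite[Theorem 3.1]{DM}, $([N]\times1)^*$ is bijective on the rational $K$-theory of $\cA\times_S(\cA^\vee)^m$. So $\Gamma$ acts trivially on it. The scheme $(\cG'_\cA)^m$ is an iterated $\Gamma$-equivariant $\Gm$-torsor over this product. By the localisation sequences used in (a), its rational $K$-theory contains no non-trivial representation of $\Gamma$. Thus the summand complementary to the invariants is contractible in every term, and so it is contractible in the limit.

(c) In $\hK'_0(Z)$ we have $[\cP_Z(D)|_D]=(\kappa^M-1)[\cP_Z]$. So the image of $T_X$ is $p_*(\kappa[\cP_Z])$. Now $\kappa[\cP_Z]$ is the $M$-th root of rank one of $[\cP_Z^M(D)]$. This line bundle is equivariant under $\cG'$ and $\Gamma$. The root can therefore be formed in the theory defined by $\cG'$, where it is $\Gamma$-invariant by uniqueness.
\end{proof}

Let $e=|\Gamma|^{-1}\sum_\sigma\sigma_*$.

\begin{lemma}\label{lemPol}
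We have $e\,\Pol_\varphi=0$, and the residue of $\Pol_\varphi$ along $\cA[N]$ is $\sum_\sigma\varphi(\sigma)\,\sigma_*\epsilon_*\exp(c_1(\chi))$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts on $\Log^{(n)}$ through the canonical isomorphism with $[N]^*\Log^{(n)}$, and $1_\sigma=\sigma_*1_0$. The Cartier dual of $\cG\to\cG'$ is the map $[N]^*\Log^{(1)}\to\Log^{(1)}$ which is $N$ on $\Q$ and the identity on $\cA_\Q$. This is $N$ times the inverse of the canonical isomorphism. The pairing between $[N]^*\Log^{(1)}$ and $\cG'_\cA$ is a pull-back along $[N]$, hence $\Gamma$-equivariant. So the maps $\gamma_n$ are $\Gamma$-equivariant, and so are their analogues with supports.

By the facts recalled in \S\ref{secreal}, $\sum_\sigma\sigma_*\pol^n_\varphi=[N]^*[N]_*\pol^n_\varphi=0$, and $\pol^n_\varphi$ has residue $\sum\varphi(\sigma)\sigma_*1_0$. It remains to note that $\gamma_n(1_0)=c_1(\chi)^n$.
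\end{proof}

\subsubsection{End of the proof}

Let $T_\varphi$ be the right-hand side of the theorem. Since $\varphi$ has degree zero, $eT_\varphi=0$. For the same reason, Lemma \ref{lemaction}\,(c) shows that $T_\varphi$ maps to zero in $\hK'_0(X)$. Hence $T_\varphi=\partial\xi$ for some $\xi\in\hK'_1(U)$. Replacing $\xi$ by $\xi-e\xi$, we may suppose that $e\xi=0$.

Put $\xi'=\ch^{-1}(\Td(E^\vee)^{-1}\Pol_\varphi)$. The Todd class comes from $S$, so $e\xi'=0$ by Lemma \ref{lemPol}. It suffices to show that $\xi=\xi'$.

On the line bundle in \eqref{eqmukai}, the group $\Gm$ acts through $\chi$ and the abelian scheme $\cA^\vee$ acts trivially. So $(-1)^gT_X$ restricts over $S$ to $\epsilon_*(\det E\otimes\chi)$. By Riemann--Roch for the closed immersion $\epsilon$, the Chern character with supports of this class is
\[
\epsilon_*\big(\ch(\det E)\,\Td(E)^{-1}\exp(c_1(\chi))\big)=\epsilon_*\big(\Td(E^\vee)^{-1}\exp(c_1(\chi))\big).
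\]
Comparing with Lemma \ref{lemPol}, we see that $\xi$ and $\xi'$ have the same boundary in $\hK'_0(\cA[N])$. Their difference therefore comes from $\hK'_1(\cA)$, and it is $\Gamma$-invariant by Lemma \ref{lemaction}\,(b). Thus $\xi-\xi'=e(\xi-\xi')=0$. \qed

\begin{thebibliography}{BGS88}

\bibitem[BFIM]{BFIM} Y. Bae, J. Feusi, A. Iribar L\'opez, S. Molcho, \emph{Weight decomposition for toroidal abelian fibrations}, arXiv:2608.14337.

\bibitem[BeL]{BeL} A. Beilinson, A. Levin, \emph{The elliptic polylogarithm}, in: Motives, Proc. Sympos. Pure Math. 55, Part 2 (1994).

\bibitem[BCG]{BCG} N. Bergeron, P. Charollois, L. Garc\'ia, \emph{Transgressions of the Euler class and Eisenstein cohomology of $\mathrm{GL}_N(\Z)$}, Jpn. J. Math. 15 (2020).

\bibitem[BC]{BC} J.-M. Bismut, J. Cheeger, \emph{Transgressed Euler classes of $\mathrm{SL}(2n,\Z)$ vector bundles, adiabatic limits of eta invariants and special values of $L$-functions}, Ann. Sci. \'Ecole Norm. Sup. 25 (1992).

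\bibitem[BGS88]{BGS88} J.-M. Bismut, H. Gillet, C. Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles I--III}, Comm. Math. Phys. 115 (1988).

\bibitem[BGS90]{BGS90} J.-M. Bismut, H. Gillet, C. Soul\'e, \emph{Complex immersions and Arakelov geometry}, in: The Grothendieck Festschrift I (1990).

\bibitem[BG]{BG} J.-M. Bismut, S. Goette, \emph{Holomorphic equivariant analytic torsions}, Geom. Funct. Anal. 10 (2000).

\bibitem[BK]{BK} J.-M. Bismut, K. K\"ohler, \emph{Higher analytic torsion forms for direct images and anomaly formulas}, J. Algebraic Geom. 1 (1992).

\bibitem[BLo]{BLo} J.-M. Bismut, J. Lott, \emph{Flat vector bundles, direct images and higher real analytic torsion}, J. Amer. Math. Soc. 8 (1995).

\bibitem[Bl]{Bl} D. Blotti\`ere, \emph{R\'ealisation de Hodge du polylogarithme d'un sch\'ema ab\'elien}, J. Inst. Math. Jussieu 8 (2009).

\bibitem[Bu]{Bu} J. I. Burgos, \emph{Arithmetic Chow rings and Deligne--Beilinson cohomology}, J. Algebraic Geom. 6 (1997).

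\bibitem[CD]{CD} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer (2019).

\bibitem[De]{De} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[DM]{DM} C. Deninger, J. Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. 422 (1991).

\bibitem[FC]{FC} G. Faltings, C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer (1990).

\bibitem[GS]{GS} H. Gillet, C. Soul\'e, \emph{Direct images in non-archimedean Arakelov theory}, Ann. Inst. Fourier 50 (2000), 363--399.

\bibitem[HK]{HK} A. Huber, G. Kings, \emph{Polylogarithm for families of commutative group schemes}, J. Algebraic Geom. 27 (2018); arXiv:1505.04574.

\bibitem[Ki99]{Ki99} G. Kings, \emph{$K$-theory elements for the polylogarithm of abelian schemes}, J. Reine Angew. Math. 517 (1999).

\bibitem[Ki15]{Ki15} G. Kings, \emph{Eisenstein classes, elliptic Soul\'e elements and the $\ell$-adic elliptic polylogarithm}, in: London Math. Soc. Lecture Note Ser. 418 (2015).

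\bibitem[KR]{KR} G. Kings, D. R\"ossler, \emph{Higher analytic torsion, polylogarithms and norm compatible elements on abelian schemes}, arXiv:1412.2925.

\bibitem[KSc]{KSc} G. Kings, D. Scarponi, \emph{The Maillot--R\"ossler current and the polylogarithm on abelian schemes}, arXiv:1803.00833.

\bibitem[Ko]{Ko} K. K\"ohler, \emph{Complex analytic torsion forms for torus fibrations and moduli spaces}, in: Progr. Math. 171 (2000).

\bibitem[Ku]{Ku} K. K\"unnemann, \emph{Projective regular models for abelian varieties, semistable reduction, and the height pairing}, Duke Math. J. 95 (1998).

\bibitem[Le]{Le} A. Levin, \emph{Polylogarithmic currents on abelian varieties}, in: Progr. Math. 171 (2000).

\bibitem[Ma]{Ma} X. Ma, \emph{Submersions and equivariant Quillen metrics}, Ann. Inst. Fourier 50 (2000), 1539--1588.

\bibitem[MR]{MR} V. Maillot, D. R\"ossler, \emph{On a canonical class of Green currents for the unit sections of abelian schemes}, Doc. Math. 20 (2015).

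\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).

\bibitem[Sc]{Sc} D. Scarponi, \emph{The realization of the degree zero part of the motivic polylogarithm on abelian schemes in Deligne--Beilinson cohomology}, arXiv:1512.01997.

\bibitem[SS]{SS} N. Schappacher, A. J. Scholl, \emph{The boundary of the Eisenstein symbol}, Math. Ann. 290 (1991).

\end{thebibliography}
\end{document}
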